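# Run the middle: a short proof by interchanging two moves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacka, Warren and Windridge proved that always running the middle one of three independent diffusions stochastically minimizes the time needed to learn their majority decision. We give a short, elementary proof. On a spatial grid, moving a diffusion that is not in the middle cannot change the middle value, so that move can be interchanged with the next one. Two comparisons then remove the grid. The same proof works for the $k$-th largest of $n$ diffusions, and so establishes the majority and veto-voting conjectures of their paper.

## 1. The result

### Setting

Fix $1\le k\le n$. The theorem of [1] is the case $n=3$, $k=2$.

Let $X_1,\dots,X_n$ be independent copies of a regular diffusion on $[0,1]$, started at arbitrary points $x_1,\dots,x_n$. We call them *tokens*. Let $\mathcal F_i$ be the completed, right-continuous natural filtration of $X_i$. We use only two properties of the diffusion.

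* **(D1)** $X_i$ is continuous and strong Markov, and is absorbed in $\{0,1\}$ at an a.s. finite time $\zeta_i$.
* **(D2)** Started at any $a\in(0,1)$, the diffusion a.s. visits both sides of $a$ immediately.

The diffusions of [1] have these properties, since in natural scale they are time changes of absorbed Brownian motion.

Write $\preceq$ for the coordinatewise order, and put $\mathcal F(\eta)=\bigvee_i\mathcal F_i(\eta_i)$ for $\eta\in\mathbb R_+^n$. As in [1, 2], a *strategy* is an $\mathbb R_+^n$-valued process $C$ such that:

* **(C1)** each $C_i$ is nondecreasing and $C_i(0)=0$;
* **(C2)** $\sum_i C_i(t)=t$ for all $t$;
* **(C3)** $\{C(t)\preceq\eta\}\in\mathcal F(\eta)$ for all $t$ and $\eta$.

In particular, each $C_i$ is 1-Lipschitz. The observed process is $X^C(t)=(X_i(C_i(t)))_{i\le n}$.

For $y\in[0,1]^n$, let $M(y)$ be the $k$-th largest coordinate of $y$. Call $i$ a *middle token* if $y_i=M(y)$. The *decision set* and the *decision time* are
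$$D=\{y:M(y)\in\{0,1\}\},\qquad \tau^C=\inf\{t\ge0:X^C(t)\in D\}.$$
Thus a decision is reached when $k$ tokens are at $1$ or $n-k+1$ tokens are at $0$. We assume $x=(x_1,\dots,x_n)\notin D$, since otherwise every decision time is zero.

Say that $C_i$ *increases at* $t$ if $C_i(u)>C_i(t)$ for all $u>t$. A strategy *runs the middle* if, almost surely,

* **(RTM)** whenever $t<\tau^C$ and $C_i$ increases at $t$, token $i$ is a middle token of $X^C(t)$.

**Theorem.** *If $C^\star$ runs the middle, then*
$$\mathbb P(\tau^{C^\star}>t)=\inf_C\mathbb P(\tau^C>t)\qquad\text{for every }t\ge0,$$
*where the infimum is over all strategies.*

The strategy in [1] is defined by requiring the condition in (RTM) at all times. Hence the case $n=3$, $k=2$ gives [1, Theorem 1.1] in full.

### Previous work

The only earlier proof I know is the original one of Jacka, Warren and Windridge [1]. It constructs the Laplace transform of $\tau^{C^\star}$ explicitly, by solving differential equations with smooth pasting, and verifies it with Itô's formula. It then inverts the transform to obtain a weak form of the Hamilton–Jacobi–Bellman equation, and finishes with an approximation theorem of Mandelbaum [2]. Section 6 of [1] conjectures the result for majorities of any odd number of diffusions and for veto voting. I know of no earlier proof of these conjectures.

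Related discrete problems have been solved for *expected* cost. Order-statistic rules are optimal for querying a threshold function of independent bits; see Kowshik and Kumar [3] and the survey [4]. Dumitriu, Tetali and Winkler [5] give an index rule for bringing one of several Markov chains to a target. Gross [6] shows that updating the largest coordinate is optimal for evaluating OR by random-walk queries, which corresponds to $k=1$.

### What is new

The contribution is the proof in Sections 2 and 3, and its validity for all $n$ and $k$. The choice $n=2k-1$ gives the majority conjecture of [1]. The choice $k=n-q+1$ gives the veto conjecture with $q$ vetoes required.

The proof never computes a value function. It uses no differential equation, Laplace transform, stochastic calculus or multiparameter martingale theory, and no result of [1] or [2]. Its probabilistic tools are the strong Markov property and the maximal inequality for nonnegative discrete-time supermartingales.

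Section 4 is not needed for the Theorem. It proves directly that a strategy running the middle exists and is unique up to its decision time, so that this too is independent of [1].

Interchange arguments are classical in scheduling and bandit theory; see, for example, [7]. Fact (P2) below is a form of the observation, used in [2] and [1, §4], that the envelopes of independent diffusions are not flat at a common level. The picture behind Lemma 3, in which a losing token is left at the lowest level visited by the winners, also appears in [1, §4].

## 2. Three facts about paths

**(P1)** *Almost surely, no $X_i$ is constant on a nontrivial subinterval of $[0,\zeta_i]$.*

This follows from (D2) and the Markov property at rational times.

Next, put
$$\rho_i^-(a)=\inf\{s\ge0:X_i(s)<a\},\qquad \rho_i^+(a)=\inf\{s\ge0:X_i(s)>a\}.$$
Call a level $a\in(0,1)$ *exceptional for $X_i$* if
$$\inf\{s:X_i(s)\le a\}<\rho_i^-(a)\quad\text{or}\quad\inf\{s:X_i(s)\ge a\}<\rho_i^+(a).$$

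**(P2)** *Almost surely, no level is exceptional for two different tokens.*

Indeed, by (D2) and the strong Markov property, a fixed level is a.s. not exceptional for $X_j$. Every exceptional level of $X_i$ equals $\min_{[0,q]}X_i$ or $\max_{[0,q]}X_i$ for some rational $q$. For $i\ne j$, these countably many levels are independent of $X_j$, which proves (P2).

**(P3)** *Suppose $C$ satisfies* (RTM), *$t\le\tau^C$ is finite, and $s<C_i(t)$. Then $X_i(s)=M(X^C(u))$ for some $u<t$.*

To see this, take the last time $u$ at which $C_i(u)=s$, and note that $C_i$ increases at $u$.

In particular, (P3) forces $C_i(t)\le\zeta_i$. So $\tau^C\le\sum_i\zeta_i<\infty$ whenever $C$ runs the middle.

## 3. Proof of the Theorem

For $h\in\{1,\frac12,\frac13,\dots\}$, let the grid $G_h$ consist of the multiples of $h$ in $[0,1]$ together with $x_1,\dots,x_n$. To *move* a token at an interior grid point is to run it until it hits one of the two neighbouring grid points. Moving an absorbed token does nothing and takes no time.

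By continuity, each path $X_i|_{[0,\zeta_i]}$ splits into finitely many moves. Let $\delta_h$ be the longest duration of a move of any token. A path oscillates by at most $2h$ during a move, so (P1) and compactness give
$$\delta_h\to0\quad\text{a.s. as }h\to0. \tag{1}$$

The *grid rule* repeatedly moves the lowest-numbered middle token. Let $\tau_h$ be the total time it takes to reach $D$.

### Step 1. The interchange

A *state* is a pair $(y,t)\in G_h^n\times\mathbb R$, recording the positions and the time remaining. Let $P_i$ be the transition operator for one move of token $i$:
$$P_if(y,t)=\mathbb E\,f\big((y_1,\dots,y_{i-1},Y,y_{i+1},\dots,y_n),\,t-\Theta\big).$$
Here $(Y,\Theta)$ is the endpoint and duration of a move from $y_i$. By Fubini's theorem, $P_iP_j=P_jP_i$.

Let $V_r(y,t)$ be the probability that the grid rule, started at $y$, reaches $D$ in at most $r$ moves and in time at most $t$. Then $V_0=\mathbf 1\{y\in D,\ t\ge0\}$. The functions $V_r$ increase to a limit $V$, and $V(x,t)=\mathbb P(\tau_h\le t)$.

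The tokens have the same transition law. By induction on $r$, therefore, $V_r$ is symmetric in the coordinates of $y$, and the tie-breaking does not matter:
$$V_{r+1}(y,t)=P_jV_r(y,t)\qquad\text{for every middle token $j$ of }y. \tag{2}$$

**Lemma 1.** *$P_iV\le V$ for every $i$.*

*Proof.* We prove $P_iV_r\le V_{r+1}$ by induction on $r$. The lemma then follows by letting $r\to\infty$.

Fix a state $(y,t)$. If $i$ is a middle token, (2) gives equality. Otherwise, let $j$ be a middle token. One move of $i$ may reach the grid point $M(y)$ but cannot cross it. Hence **after a move of $i$, the value of $M$ is unchanged and $j$ is still a middle token.**

For $r=0$, the move does not affect membership of $D$ and does not increase the time remaining. So $P_iV_0\le V_0\le V_1$ at $(y,t)$.

For $r\ge1$ we have, at $(y,t)$,
$$P_iV_r=P_iP_jV_{r-1}=P_jP_iV_{r-1}\le P_jV_r=V_{r+1}.$$
The first and last equalities are (2), and the inequality is the induction hypothesis. ∎

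### Step 2. No strategy is much faster than the grid rule

**Lemma 2.** *For every strategy $C$, every $t\ge0$ and every $\varepsilon>0$,*
$$\mathbb P(\tau^C\le t)\le\mathbb P(\tau_h\le t+\varepsilon)+\mathbb P(n\delta_h>\varepsilon).$$

*Proof.* We imitate $C$ by whole moves, keeping each token at most one move ahead of it.

Consider the moves into which the paths $X_i|_{[0,\zeta_i]}$ split. If a move of $X_i$ begins at time $S$ on that token's own clock, call it *due* at time
$$A=\inf\{u\ge0:C_i(u)\ge S\}.$$
List the moves with finite due time in order of due time, breaking ties by token number. The moves of each token appear in their natural order. Put $Z_0=(x,t+\varepsilon)$, and let $Z_r$ be the state after the first $r$ listed moves. Once the list ends, $Z_r$ stays constant.

*We claim that $V(Z_r)$ is a supermartingale.* The point is that the list does not anticipate the outcome of a move. To check this, fix $i$ and $l$, and let $S$ and $A$ belong to the $l$-th move of $X_i$. If there is no such move, take $S=\zeta_i$. Define the filtration
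$$\mathcal H(s)=\mathcal F_i(s)\vee\bigvee_{j\ne i}\mathcal F_j(\infty).$$
By (C3), $C_i(u)$ is an $\mathcal H$-stopping time and $C(u)$ is $\mathcal H(C_i(u))$-measurable. The time $S$ is also an $\mathcal H$-stopping time. Hence the event $\{u<A\}=\{C_i(u)<S\}$, and the value of $C(u)$ on it, are $\mathcal H(S)$-measurable. By continuity, so are $A$ and the stopped path $C(\cdot\wedge A)$.

These, together with $X_i(\cdot\wedge S)$ and the other tokens' paths, determine whether our move is listed and the part of the list that precedes it. Let $E$ be the event that our move is number $r+1$ in the list. Then $E$, and the values of $Z_0,\dots,Z_r$ on $E$, are $\mathcal H(S)$-measurable.

By independence, $X_i$ keeps its strong Markov property at $S$ in the filtration $\mathcal H$. So for $B\in\sigma(Z_0,\dots,Z_r)$, Lemma 1 gives
$$\mathbb E[V(Z_{r+1});B\cap E]=\mathbb E[P_iV(Z_r);B\cap E]\le\mathbb E[V(Z_r);B\cap E].$$
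Sum over $i$ and $l$. Outside the union of these disjoint events $E$ we have $Z_{r+1}=Z_r$, so the claim follows.

Now suppose that $\tau^C\le t$ and $n\delta_h\le\varepsilon$. After all moves due by time $\tau^C$ have been made, token $i$ has run for a time between $C_i(\tau^C)\wedge\zeta_i$ and $C_i(\tau^C)+\delta_h$. The position is therefore in $D$, and the time used is at most $t+\varepsilon$. So $V(Z_r)=1$ for some $r$. By the maximal inequality,
$$\mathbb P(\tau^C\le t,\ n\delta_h\le\varepsilon)\le V(Z_0)=\mathbb P(\tau_h\le t+\varepsilon).\qquad∎$$

### Step 3. Running the middle is as fast as the limit of the grid rules

**Lemma 3.** *If $C^\star$ runs the middle, then $\tau^{C^\star}\le\liminf_{h\to0}\tau_h$ almost surely.*

*Proof.* Fix an outcome for which (P2) and (RTM) hold. Let $T_i^h\le\zeta_i$ be the time the grid rule spends on token $i$, so that $\tau_h=\sum_iT_i^h$. Pass to a subsequence along which

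* $\tau_h$ tends to its lower limit,
* each $T_i^h$ tends to a limit $T_i$, and
* the decision value, and the set $W$ of tokens that finish at that value, do not depend on $h$.

We may assume that the decision is $1$; otherwise replace $X_i$ by $1-X_i$ and $k$ by $n-k+1$. Tokens arrive one at a time, so $|W|=k$. Also $T_i=\zeta_i$ for $i\in W$. Put
$$\ell=\min_{i\in W}\ \min_{s\ge0}X_i(s).$$
Then $\ell>0$ because these paths are absorbed at $1$, and $\ell<1$ because $x\notin D$. We show that $C_j^\star(\tau^{C^\star})\le T_j$ for every $j$. For $j\in W$ this follows from (P3), so let $j\notin W$.

*Under the grid rule, the $(k+1)$-th largest position never increases from one move to the next.* Indeed, rank the tokens in decreasing order with the token about to move in place $k$. The $n-k$ tokens ranked after it stay where they are.

The final value of the $(k+1)$-th largest position is at least $X_j(T_j^h)$. Hence every move of the grid rule starts at height at least $X_j(T_j^h)$, and stays at height at least $X_j(T_j^h)-h$. The paths in $W$ consist of such moves up to absorption, so $X_j(T_j^h)\le\ell+h$. In the limit, $X_j(T_j)\le\ell$.

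The level $\ell$ is exceptional for a token of $W$ that attains it. By (P2) it is not exceptional for $X_j$, and therefore $\rho_j^-(\ell)\le T_j$.

On the other hand, the $k$ tokens of $W$ never go below $\ell$, so $M(X^{C^\star}(u))\ge\ell$ for all $u$. By (P3),
$$C_j^\star(\tau^{C^\star})\le\rho_j^-(\ell)\le T_j.$$

Summing over all tokens gives $\tau^{C^\star}\le\sum_jT_j=\liminf_{h\to0}\tau_h$. ∎

### Conclusion

Let $C$ be any strategy. Lemma 2 and (1) give the first inequality below. Fatou's lemma and Lemma 3 give the second:
$$\mathbb P(\tau^C\le t)\le\limsup_{h\to0}\mathbb P(\tau_h\le t+\varepsilon)\le\mathbb P(\tau^{C^\star}\le t+\varepsilon).$$
Letting $\varepsilon\downarrow0$ gives $\mathbb P(\tau^{C^\star}>t)\le\mathbb P(\tau^C>t)$. Since $C^\star$ is itself a strategy, the Theorem is proved. ∎

## 4. Complement: existence and uniqueness of the strategy

**Proposition.** *There is a strategy that runs the middle. Any two such strategies a.s. have the same decision time and agree up to that time.*

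Fix an outcome satisfying (P1) and (P2). A *middle path* is a function $c$ satisfying (C1), (C2) and (RTM) for this outcome. Write $\tau$ for its decision time, $m(t)=M(X^c(t))$, and
$$I(t)=m([0,t])=[\alpha(t),\beta(t)].$$
For $t<\tau$, fact (P3) gives
$$c_i(t)\le\rho_i^-(\alpha(t)),\qquad c_i(t)\le\rho_i^+(\beta(t)). \tag{3}$$

Let $B^-(t)$ and $B^+(t)$ be the sets of tokens for which the first, respectively the second, inequality is an equality. At time $t$, tokens in $B^-(t)$ are at or below $\alpha(t)$, and tokens in $B^+(t)$ are at or above $\beta(t)$.

At some time in $[0,t]$, at least $k$ tokens were at or above $\beta(t)$. By (P2), all but at most one of them belong to $B^+(t)$. With the mirror argument, this gives
$$|B^+(t)|\ge k-1,\qquad |B^-(t)|\ge n-k. \tag{4}$$

### Uniqueness

Let $c'$ be a second middle path, with primed notation. We first show that, for $s,t<\tau\wedge\tau'$,
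$$m(s)\notin I'(t)\quad\Longrightarrow\quad c'(t)\preceq c(s). \tag{5}$$

By reflection, assume $m(s)<\alpha'(t)$. Choose a set $J$ of $n-k+1$ tokens with $X_i(c_i(s))\le m(s)$. For $i\in J$, inequality (3) for $c'$ gives $c_i'(t)\le c_i(s)$. Also $X_i\le\beta(s)$ on $[0,c_i(s)]$, by (P3) and the choice of $J$.

So under $c'$ these $n-k+1$ tokens stay at or below $\beta(s)$ until time $t$. It follows that $\beta'(t)\le\beta(s)$. For $i\in B^+(s)$ we then have
$$c_i'(t)\le\rho_i^+(\beta'(t))\le\rho_i^+(\beta(s))=c_i(s).$$
The sets $J$ and $B^+(s)$ are disjoint, because $m(s)<\alpha'(t)\le M(x)\le\beta(s)$. By (4) they cover all $n$ tokens, which proves (5).

By (C2), the conclusion of (5) is impossible when $s<t$. By continuity $I(t)\subseteq I'(t)$, and by symmetry $I=I'$ on $[0,\tau\wedge\tau')$.

Suppose that $c(v)\ne c'(v)$ for some $v<\tau\wedge\tau'$. Let $u$ be the last time before $v$ at which the paths agree, and let $t\in(u,v)$. The vectors $c(t)$ and $c'(t)$ are distinct and have the same sum. Hence $c'(t_1)\not\preceq c(t_2)$ for all $t_1,t_2$ near $t$. By (5), $m(t_2)\in I(t_1)$ for all such $t_1,t_2$, so $I$ is constant near $t$. Therefore $I$ is constant on $[u,v]$.

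This constant interval is not a single point, by (P1) and (P3). So $B^-(u)$ and $B^+(u)$ are disjoint, and by (4) they contain at least $n-1$ tokens between them. By (3), neither path advances any of these tokens during $[u,v]$. Then (C2) forces $c(v)=c'(v)$, a contradiction.

By continuity, $c=c'$ on $[0,\tau\wedge\tau']$, and hence $\tau=\tau'$.

### Existence

Let $C^h$ follow the grid rule until time $\tau_h$ and run token 1 afterwards. Each choice depends only on completed moves. So whether $C^h(t)\preceq\eta$ can be read off from the paths $X_i|_{[0,\eta_i]}$, and $C^h$ is a strategy.

For our fixed outcome, the Arzelà–Ascoli theorem shows that every sequence $h\to0$ has a subsequence along which $C^h\to c$ locally uniformly and $\tau_h\to\theta<\infty$. The limit $c$ satisfies (C1) and (C2), and runs token 1 after time $\theta$. Moreover $X^c(\theta)\in D$, and $c_i(\theta)\le\zeta_i$ for all $i$.

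Before time $\tau_h$, the token run by $C^h$ is within $2h$ of the current value of $M$. Suppose $t<\theta$ and $i$ is not a middle token of $X^c(t)$. Then, for small $h$ in the subsequence, $C_i^h$ is constant on a fixed neighbourhood of $t$, and hence so is $c_i$. Thus $c$ runs only middle tokens before $\theta$.

At each $t<\theta$ some $c_i$ increases, by (C2). That token is a middle token, and it is unabsorbed because $c_i(t)<c_i(\theta)\le\zeta_i$. So $X^c(t)\notin D$. Hence $c$ is a middle path with decision time $\theta$.

By uniqueness, all subsequential limits coincide. So $C^h$ converges a.s. to a process $C^\star$ satisfying (C1), (C2) and (RTM). On the remaining null set, let $C^\star$ run token 1.

It remains to check (C3). Write $\mathbf 1=(1,\dots,1)$. For every integer $p_0\ge1$, up to a null set,
$$\{C^\star(t)\preceq\eta\}=\bigcap_{p\ge p_0}\big\{C^h(t)\preceq\eta+p^{-1}\mathbf 1\text{ for all small }h\big\}\in\mathcal F(\eta+p_0^{-1}\mathbf 1).$$
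So (C3) follows from the right-continuity of $\mathcal F$. That standard property holds because, for bounded $\mathcal F_i(\infty)$-measurable $\xi_i$, independence gives
$$\mathbb E\Big[\prod_i\xi_i\,\Big|\,\mathcal F(\eta)\Big]=\prod_i\mathbb E[\xi_i\mid\mathcal F_i(\eta_i)].$$
The right side is right-continuous in $\eta$ in $L^1$, and such products span a dense subspace of $L^1(\bigvee_i\mathcal F_i(\infty))$. ∎
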